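# Which test systems satisfy the multilinear local Tb theorem?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which systems of test functions can be used in the local $Tb$ theorem for $m$-linear square functions on $\mathbb R^n$. The accretivity and compatibility hypotheses of Grau de la Herrán, Hart and Oliveira are replaced by a covering condition that is necessary and sufficient. Below the critical testing exponent, this condition does not depend on the exponent, and testing in measure suffices.

## 1. Introduction

### 1.1. Setting

Fix $m,n\ge1$ and $0<\gamma\le1$, and use the maximum norm on $\mathbb R^n$. Put $\phi_t(z)=t^\gamma(t+|z|)^{-n-\gamma}$ and $\Phi_t(x,\vec y)=\prod_{i=1}^m\phi_t(x-y_i)$. A *kernel* is a Borel function $\theta_t(x,\vec y)$ such that
$$|\theta_t(x,\vec y)|\lesssim\Phi_t(x,\vec y),\qquad |\theta_t(x,\vec y)-\theta_t(x,\vec y\,')|\lesssim (|y_i-y_i'|/t)^\gamma\,\Phi_t(x,\vec y)$$
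whenever $\vec y\,'$ differs from $\vec y$ only in the $i$th entry and $|y_i-y_i'|\le t$. The kernel is *regular* if also
$$|\theta_t(x,\vec y)-\theta_t(x',\vec y)|\lesssim(|x-x'|/t)^\gamma\,\Phi_t(x,\vec y)\qquad\text{for }|x-x'|\le t.$$
Define
$$\Theta_t\vec f(x)=\int\theta_t(x,\vec y)\prod_i f_i(y_i)\,d\vec y,\qquad S\vec f=\Big(\int_0^\infty|\Theta_t\vec f|^2\frac{dt}t\Big)^{1/2},$$
and define $S_Q$ by restricting the last integral to $t\le\ell(Q)$. Wherever an input exponent equals $1$, we allow finite complex measures, with the total variation norm.

For $1/m<p<\infty$, we say that $S$ is *of type $p$* if $\|S\vec f\|_p\lesssim\prod_i\|f_i\|_{p_i}$ whenever $1<p_i<\infty$ and $\sum1/p_i=1/p$. We say that $S$ is *fully bounded* if it is of every such type and the corresponding $L^{p,\infty}$ bounds hold for all $1\le p_i<\infty$.

The letters $P,Q,R,J$ denote dyadic cubes, $c_R$ is the centre of $R$, and $\langle f\rangle_R$ is the average of $f$ over $R$. We write $\mathcal D_N(P)=\{R\subset P:\ell(R)\ge2^{-N}\ell(P)\}$.

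### 1.2. Previous results

Local $Tb$ theorems originate with Christ [Ch]. Hofmann [Ho] proved one for linear square functions with $L^q$ test functions, $q>1$. Grau de la Herrán, Hart and Oliveira [GHO] extended it to regular multilinear kernels. They assume that $q_i,q>1$, that $1/q=\sum1/q_i$, and that for every $Q$ there are functions with $\|b_Q^i\|_{q_i}\lesssim|Q|^{1/q_i}$ and
$$\Big|\Big\langle\prod_ib_Q^i\Big\rangle_Q\Big|\gtrsim1,\qquad \Big|\Big\langle\prod_ib_Q^i\Big\rangle_R\Big|\lesssim\prod_i|\langle b_Q^i\rangle_R|\quad\text{for all }R\subset Q.\tag{1}$$
The second condition is called *compatibility*. They prove that $\int_Q(S_Q\vec b_Q)^q\lesssim|Q|$ implies that $S$ is of type $p$ for $2\le p<\infty$.

The linear theory has since gone further, and covers non-doubling measures. Martikainen and Mourgoglou [MM] obtained $L^q$ bounds for $1<q<2$ without regularity in $x$. Martikainen, Mourgoglou and Vuorinen [MMV] allowed accretive test measures and weak-type testing. For maximal singular integrals, testing in measure appears in [HN] and [MMP].

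In the multilinear theory, Chaffee, Hart and Oliveira [CHO] derived weighted bounds and small exponents from Carleson conditions on $\Theta_t(1,\dots,1)$. Hart and Oliveira [HO] applied compatible systems to singular integrals. Mirek and Thiele [MT] treated perfect dyadic forms using interrelated families of test functions. Martikainen and Vuorinen [MV] remark that the restrictions in the multilinear local theory require further understanding.

These local theorems give sufficient conditions on the test functions. For the *global* $Tb$ theorem there is a converse: para-accretivity is necessary [DJS, HS]. I know of no earlier converse for a local theorem, even when $m=1$.

### 1.3. New results

Let $1\le q_i<\infty$ and $1/q=\sum1/q_i$. We do not assume $q>1$. A *system* is any family of *tests* $\tau=(Q_\tau,\vec b_\tau)$ with
$$\|b^i_\tau\|_{q_i}\le B|Q_\tau|^{1/q_i},\qquad i=1,\dots,m.\tag{2}$$
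A cube may carry several tests, or none. An exponent $s$ is *admissible* if $0<s<q$, or if $s=q$ and all $q_i>1$. The testing conditions are
$$\sup_\tau\frac1{|Q_\tau|}\int_{Q_\tau}(S_{Q_\tau}\vec b_\tau)^s<\infty,\tag{$T_s$}$$
$$\lim_{\Lambda\to\infty}\sup_\tau\frac{|\{x\in Q_\tau:S_{Q_\tau}\vec b_\tau(x)>\Lambda\}|}{|Q_\tau|}=0.\tag{$T_0$}$$

Put $w_\tau(R)=\prod_i|\langle b^i_\tau\rangle_R|$ if $R\subset Q_\tau$, and $w_\tau(R)=0$ otherwise. A set $\mathcal F$ of tests *$\delta$-sees* $R$ if $w_\tau(R)\ge\delta$ for some $\tau\in\mathcal F$.

**Condition $(C_s)$, $s>0$.** There is $K$ such that for all $P,N$ there are numbers $\lambda_\tau,\mu_R\ge0$, finitely many of them nonzero, with
$$\sum_\tau\lambda_\tau|Q_\tau|+\sum_R\mu_R|R|\le K|P|,\tag{3}$$
$$\mu_R+\sum_\tau\lambda_\tau w_\tau(R)^s\ge1\quad\text{for all }R\in\mathcal D_N(P).\tag{4}$$

**Condition $(C_0)$.** There are $K,\delta>0$ such that for all $P,N$ there is a finite set $\mathcal F$ of tests with
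$$\sum_{\tau\in\mathcal F}|Q_\tau|+\sum_{\substack{R\in\mathcal D_N(P)\\ R\text{ not }\delta\text{-seen by }\mathcal F}}|R|\le K|P|.\tag{5}$$

**Theorem A.** *For any system and any admissible $s$, the following are equivalent.*

1. *$(C_s)$ holds.*
2. *For every regular kernel, $(T_s)$ implies that $S$ is fully bounded.*
3. *For every regular kernel, $(T_s)$ implies that $S:L^{p_1}\times\dots\times L^{p_m}\to L^{p,\infty}$ is bounded for some $1\le p_i<\infty$ with $1/p=\sum1/p_i$.*

*Moreover, for any kernel, regular or not, $(C_s)$ and $(T_s)$ imply that $S$ is of type $p$ for $1/m<p<s$, and for $p=s$ if $1/m<s\le2$. This range cannot be enlarged.*

Full boundedness implies $(T_s)$. So $(C_s)$ says exactly when testing characterizes boundedness. The case $s=q$ is the setting of [GHO].

**Theorem B.** *For any system, the following are equivalent.*

1. *$(C_0)$ holds.*
2. *$(C_s)$ holds for every $s>0$.*
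3. *$(C_s)$ holds for some $0<s<q$.*
4. *For every regular kernel, $(T_0)$ implies that $S$ is fully bounded.*

*At the critical exponent, $(C_q)$ can hold while $(C_0)$ fails.*

The next theorem gives concrete criteria. Except in (d), there is one test $\vec b_Q$ for each cube.

**Theorem C.**

**(a)** *Suppose there are $\delta,\eta>0$, an integer $k_0\ge0$, and sets $E_Q\subset Q$ with $|E_Q|\ge\eta|Q|$, such that $w_Q(R)\ge\delta$ whenever $R$ meets $E_Q$ and $\ell(R)\le2^{-k_0}\ell(Q)$. Then $(C_0)$ holds. This includes all systems allowed in [GHO].*

**(b)** *Suppose the functions $b^i_Q|_Q$, rescaled to $[0,1)^n$, form a precompact subset of $L^1$. If $|\{x\in Q:\min_i|b_Q^i(x)|\ge c\}|\ge c|Q|$ for a fixed $c>0$, then $(C_0)$ holds.*

**(c)** *Let $b^i_Q(x)=\beta^i((x-x_Q)/\ell(Q))$, where $Q=x_Q+\ell(Q)[0,1)^n$ and the $\beta^i\in L^{q_i}$ are fixed functions. Let $s$ be admissible or zero. Then $(C_s)$ holds if and only if $\beta^1\cdots\beta^m$ is not almost everywhere zero on $[0,1)^n$.*

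**(d)** *Let all $q_i>1$. Suppose, separately for each $i$, that $\|b^i_Q\|_{q_i}\le B|Q|^{1/q_i}$ and $|\langle b^i_Q\rangle_Q|\ge1$ for all $Q$. If $B'$ is large enough, the tests*
$$\big(Q_m,\,(b^1_{Q_1}1_{Q_m},\dots,b^m_{Q_m}1_{Q_m})\big),\qquad Q_1\supset\dots\supset Q_m,$$
*that obey (2) with constant $B'$ form a system satisfying $(C_0)$.*

**(e)** *Compatibility cannot simply be deleted from [GHO]. For $m=2$ there are functions with $|b^i_Q|\le3\cdot1_Q$, $\langle b_Q^i\rangle_Q\ge1/3$ and $b^1_Qb^2_Q=1_Q$, and a regular kernel satisfying every $(T_s)$, for which $S$ is of no type $p$.*

Parts (b) and (c) need neither compatibility nor any condition on mean values. Part (d), which is in the spirit of [MT], applies to $m$ unrelated accretive systems.

The main novelties are the conditions $(C_s)$, their necessity, and their independence of $s$. The passage from a Carleson condition to $L^p$ bounds uses known ideas, and is proved in Section 2 in the form we need. Only Lebesgue measure is considered.

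## 2. Preliminaries

### 2.1. Reduction to dyadic averages

Let $\phi_R(y)=\phi_{\ell(R)}(y-c_R)$. Then $\phi_R(y)\approx\phi_t(x-y)$ for $x\in R$ and $\ell(R)/2\le t\le\ell(R)$. Let $\mathcal K_R$ be the set of functions $\kappa$ with $|\kappa|\le\phi_R$ and
$$|\kappa(y)-\kappa(y')|\le(|y-y'|/\ell(R))^\gamma\phi_R(y)\quad\text{for }|y-y'|\le\ell(R).$$
We use a variant of Wilson's intrinsic square function [W]:
$$\alpha_R(f)=\sup_{\kappa\in\mathcal K_R}\Big|\int\kappa\,(f-\langle f\rangle_R)\Big|,\qquad Gf=\Big(\sum_R\alpha_R(f)^21_R\Big)^{1/2}.$$
Each $\alpha_R$ is a continuous seminorm on $L^p$ and on finite measures. Let $M$ be the uncentred maximal operator over cubes, and let $\mathbb E_j$ be averaging over dyadic cubes of side $2^{-j}$.

**Lemma 1.** *$G$ is bounded on $L^p$ for $1<p<\infty$, and from finite measures to $L^{1,\infty}$.*

*Proof.* Let $g_j=(\mathbb E_j-\mathbb E_{j-1})f$, let $\ell(R)=2^{-k}$, and let $x\in R$.

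If $j>k$, then $g_j$ has mean zero on dyadic cubes of side $2^{1-j}$, and hence on $R$. The regularity of $\kappa$ gives
$$\alpha_R(g_j)\le2^{-\gamma(j-k)}\int\phi_R|g_j|\lesssim2^{-\gamma(j-k)}Mg_j(x).$$

If $j\le k$, let $R'\supset R$ have side $2^{-j}$. Then $g_j-\langle g_j\rangle_R$ vanishes on $R'$, and $|g_j|\le3^n\inf_{R'}Mg_j$ on $3R'$. Therefore
$$\alpha_R(g_j)\lesssim\inf_{R'}Mg_j\int_{(R')^c}\phi_R+\int_{(3R')^c}\phi_R|g_j|\lesssim\big(1+2^k\operatorname{dist}(x,\partial R')\big)^{-\gamma}\inf_{R'}Mg_j.$$
Since $(1+u)^{-2\gamma}\le u^{-\gamma/2}$, the square of the first factor on the right has average $O(2^{-\gamma(k-j)/2})$ over $R'$.

For $d\in\mathbb Z$, consider the sublinear operator
$$G_df=\Big(\sum_k\sum_{\ell(R)=2^{-k}}\alpha_R(g_{k+d})^21_R\Big)^{1/2}.$$
The two estimates give $\|G_df\|_2\lesssim2^{-\gamma|d|/4}\|f\|_2$ and $G_df\lesssim(\sum_j(Mg_j)^2)^{1/2}$. By the Fefferman–Stein and dyadic square function inequalities, the $G_d$ are uniformly bounded on each $L^p$, $1<p<\infty$. Interpolation gives geometric decay in $|d|$ on each such space. Since $Gf\le\sum_dG_df$, the $L^p$ bound follows.

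Now let $\nu$ be a finite measure and $\lambda>0$. Take the maximal cubes $J$ with $|\nu|(J)>\lambda|J|$, and write $\nu=g+\sum_J\nu_J$ with $\nu_J=\nu|_J-\langle\nu\rangle_J1_J$. Then $|g|\le2^n\lambda$ and $\|g\|_1\le\|\nu\|$, so the $L^2$ bound handles $g$. Also $\sum|3J|\lesssim\|\nu\|/\lambda$.

If $x\in R\setminus3J$, then $\nu_J(R)=0$. Using the regularity of $\kappa$ when $\ell(J)\le\ell(R)$ and its size otherwise, we get
$$\alpha_R(\nu_J)\lesssim\|\nu_J\|\frac{\min(\ell(R),\ell(J))^\gamma}{(\ell(R)+|x-c_J|)^{n+\gamma}}.$$
Bound the minimum by the geometric mean and sum over $R\ni x$. This gives $G\nu_J(x)\lesssim\|\nu_J\|\ell(J)^{\gamma/2}|x-c_J|^{-n-\gamma/2}$. Hence $\sum_J\int_{(3J)^c}G\nu_J\lesssim\|\nu\|$, and Chebyshev's inequality finishes the proof. ∎

Set
$$H\vec f=\prod_iMf_i+\sum_jGf_j\prod_{i\ne j}Mf_i.$$
By Lemma 1 and Hölder's inequality, in its strong and weak forms, $H$ is fully bounded.

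Given a kernel, write $\vec1=(1,\dots,1)$ and define
$$a_R(x)=1_R(x)\int_{\ell(R)/2}^{\ell(R)}|\Theta_t\vec1(x)|^2\frac{dt}t,\qquad \Pi_Q\vec f=\Big(\sum_{R\subset Q}a_R\prod_i|\langle f_i\rangle_R|^2\Big)^{1/2}.$$
The size condition gives $a_R\le C_01_R$. Put $A_P=\sum_{R\subset P}a_R$ and $A_{P,N}=\sum_{R\in\mathcal D_N(P)}a_R$.

The next lemma is a form of the Coifman–Meyer principal part approximation, as used in [Ho, GHO].

**Lemma 2.** *On $Q$ we have $S_Q\vec f\le\Pi_Q\vec f+CH\vec f$ and $\Pi_Q\vec f\le S_Q\vec f+CH\vec f$. The same holds with $Q=\mathbb R^n$ and $S_Q=S$.*

*Proof.* Let $x\in R$, $\ell(R)/2<t\le\ell(R)$ and $c_i=\langle f_i\rangle_R$. Then
$$\Theta_t\vec f(x)-\Theta_t\vec1(x)\prod_ic_i=\sum_j\Theta_t(c_1,\dots,c_{j-1},f_j-c_j,f_{j+1},\dots,f_m)(x).$$
In the $j$th term, integrate first in all variables except $y_j$. This produces $C\prod_{i\ne j}Mf_i(x)$ times an element of $\mathcal K_R$. So that term is at most $C\alpha_R(f_j)\prod_{i\ne j}Mf_i(x)$ in modulus. Apply the triangle inequality in $L^2(dt/t)$. ∎

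Write $H_\tau=1_{Q_\tau}H\vec b_\tau$ and $\Pi_\tau=(\sum_Ra_Rw_\tau(R)^2)^{1/2}$. For admissible $s$, (2) and the bounds for $H$ give
$$w_\tau(R)\le H_\tau\ \text{ on }R,\qquad\int H_\tau^s\lesssim|Q_\tau|.\tag{6}$$
For $s<q$, this uses the embedding $L^{q,\infty}(Q_\tau)\subset L^s(Q_\tau)$. By Lemma 2,
$$(T_s)\iff\int\Pi_\tau^s\lesssim|Q_\tau|\ \text{ uniformly in }\tau.\tag{7}$$

### 2.2. Carleson estimates

**Lemma 3.** *Suppose $\int A_P^{s/2}\lesssim|P|$ for all $P$. Then $S$ satisfies all the strong and weak bounds in the definition of full boundedness that have $p<s$. If $1/m<s\le2$, it is also of type $s$.*

*Proof.* Let $w(R)\ge0$ be finitely supported, and put $w^*=\sup_Rw(R)1_R$ and $\Pi=(\sum a_Rw(R)^2)^{1/2}$. It suffices to bound $\Pi$ by $w^*$ in $L^p$ and $L^{p,\infty}$ for $p<s$, and in $L^s$ for $s\le2$. Indeed, we can then let $w(R)$ increase to $\prod|\langle f_i\rangle_R|$, note that $w^*\le H\vec f$, and apply Lemma 2.

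Let $\Omega_j=\{w^*>2^j\}$ and $F_j=(\sum_{w(R)>2^j}a_R)^{1/2}$. Summing the hypothesis over the maximal cubes with $w(R)>2^j$ gives $\int F_j^s\lesssim|\Omega_j|$. If $s\le2$, then $\Pi^s\le\sum_j2^{(j+1)s}F_j^s$, which gives the $L^s$ bound.

For $p<s$, choose $\varepsilon>0$ with $s(1-\varepsilon)>p$. Outside $\Omega_k$ we have $\Pi\le\sum_{j<k}2^{j+1}F_j$. This is at most $C_\varepsilon2^k$ unless $F_j>2^{(1-\varepsilon)(k-j)}$ for some $j<k$. Hence
$$|\{\Pi>C_\varepsilon2^k\}|\lesssim\sum_{j\le k}2^{-s(1-\varepsilon)(k-j)}|\Omega_j|.$$
Multiply by $2^{kp}$, and take the sum or the supremum over $k$. ∎

The following is a John–Nirenberg type lemma; compare [Ho].

**Lemma 4.** *Suppose the kernel is regular and, for some $\Lambda>0$, we have $|\{A_P>\Lambda\}|\le|P|/2$ for all $P$. Then $\int A_P^u\lesssim_u|P|$ for all $0<u<\infty$, and $S$ is fully bounded.*

*Proof.* For $R\subset P$ let $V_R(x)=\int_{\ell(R)}^{\ell(P)}|\Theta_t\vec1(x)|^2\,dt/t$. For $t\ge\ell(R)$, the function $|\Theta_t\vec1|^2$ has oscillation $O((\ell(R)/t)^\gamma)$ on $R$. So $V_R$ has oscillation at most a constant $C_1$ on $R$.

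Let $\mathcal J$ be the maximal cubes $J\subset P$ with $\inf_JV_J>\Lambda$. They lie in $\{A_P>\Lambda\}$, so their total measure is at most $|P|/2$. Outside them, $A_P\le\Lambda+C_1$. On $J\in\mathcal J$, comparison with the parent of $J$ gives $V_J\le\Lambda':=\Lambda+C_1+C_0$. Thus
$$A_P\le\Lambda'1_P+\sum_{J\in\mathcal J}A_J.$$
Iteration gives $|\{A_P>k\Lambda'\}|\le2^{-k}|P|$. This proves the moment bounds, and Lemma 3 applies with every $s$. ∎

### 2.3. Iterating partial covers

Let $\mathcal R$ be a finite family of cubes. For fixed $s$, its *cost* is the infimum of the left side of (3), subject to the inequality in (4) holding for all $R\in\mathcal R$. For $(C_0)$ with fixed $\delta$, its cost is the infimum of the left side of (5), with $\mathcal R$ in place of $\mathcal D_N(P)$. Both costs are subadditive under unions.

Given disjoint cubes $\mathcal J\subset\mathcal D_N(P)$, let $\mathcal D_N(P;\mathcal J)$ consist of the cubes of $\mathcal D_N(P)$ contained in no member of $\mathcal J$.

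**Lemma 5.** *Fix one of these costs and $K,\eta>0$. Suppose that for all $P,N$ there is such a family $\mathcal J$, with $\sum_{\mathcal J}|J|\le(1-\eta)|P|$, for which $\mathcal D_N(P;\mathcal J)$ costs at most $K|P|$. Then $\mathcal D_N(P)$ costs at most $K|P|/\eta$ for all $P,N$.*

*Proof.* Use induction on $N$. The cubes of $\mathcal J$ are proper subcubes of $P$, so $\mathcal J$ is empty when $N=0$. In general, the total cost is at most $K|P|+(K/\eta)\sum|J|\le K|P|/\eta$. ∎

## 3. Proof of Theorem A

### 3.1. Sufficiency

Assume $(C_s)$ and $(T_s)$ for an arbitrary kernel. We prove
$$\int A_P^{s/2}\lesssim|P|.\tag{8}$$
Lemma 3 then gives the stated range for general kernels. Chebyshev's inequality and Lemma 4 give $1\Rightarrow2$. The implication $2\Rightarrow3$ is trivial.

Fix $P,N$ and coefficients satisfying (3) and (4). Put $Y=\sum\mu_R1_R$ and $Z=\sum\lambda_\tau\Pi_\tau^s$. By (3) and (7), $\int(Y+Z)\lesssim|P|$.

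*Case $s\le2$.* Write $A=A_{P,N}$, which is finite. Multiply (4) by $a_R$, sum over $R$, and use Hölder's inequality:
$$A\le C_0Y+\sum_\tau\lambda_\tau\sum_{R\in\mathcal D_N(P)}a_Rw_\tau(R)^s\le C_0Y+A^{1-s/2}Z.$$
Dividing by $A^{1-s/2}$ where $A\ge1$, we get $A^{s/2}\le1_P+C_0Y+Z$. Integrate and let $N\to\infty$.

*Case $s>2$.* Let $r=s/2$. For $R\in\mathcal D_N(P)$ define
$$w_\tau^*(R)=\max_{R\subset R'\subset P}w_\tau(R'),\qquad W(R)=\sum_{R\subset R'\subset P}\mu_{R'}+\sum_\tau\lambda_\tau w^*_\tau(R)^s.$$
On $R$ we have $W(R)\le Y+\sum\lambda_\tau H_\tau^s$. By (3) and (6), the right side has integral at most $K_1|P|$ for a fixed $K_1$. So the family $\mathcal J$ of maximal cubes in $\mathcal D_N(P)$ with $W>2K_1$ has total measure at most $|P|/2$.

Let $A'=\sum_{R\in\mathcal D_N(P;\mathcal J)}a_R$. For $x\in P$, let $R_x$ be the smallest cube of $\mathcal D_N(P;\mathcal J)$ containing $x$. By (4) and Hölder's inequality in $\tau$,
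$$A'(x)\le C_0W(R_x)+\sum_\tau\lambda_\tau w_\tau^*(R_x)^{s-2}\Pi_\tau(x)^2\le C_0W(R_x)+W(R_x)^{1-1/r}Z(x)^{1/r}.$$
Since $W(R_x)\le2K_1$, we obtain $\|A'\|_r\le C|P|^{1/r}$.

The quantity $X_N=\sup_P|P|^{-1/r}\|A_{P,N}\|_r$ is at most $C_0(N+1)$. The inequality $A_{P,N}\le A'+\sum_{\mathcal J}A_{J,N}$ gives $X_N\le C+2^{-1/r}X_N$. Hence $X_N$ is bounded uniformly in $N$, which proves (8).

### 3.2. Necessity

Fix $\varphi\in C_c^\infty(\{|z|<1\})$ with integral $1$. For a Borel function $\sigma$ with $|\sigma|\le1$,
$$\theta_t(x,\vec y)=\sigma(x,t)\prod_it^{-n}\varphi\Big(\frac{x-y_i}t\Big)\tag{9}$$
is a kernel with $\Theta_t\vec1=\sigma(\cdot,t)$. It is regular if $\sigma(\cdot,t)$ is Lipschitz with constant $O(1/t)$. For kernels of the form (9),
$$A_P\le S(1_{3P},\dots,1_{3P})^2.\tag{10}$$

Assume statement 3 of Theorem A. Let $r=\max(1,s/2)$. For a nonnegative sequence $u=(u_R)$ define
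$$\|u\|_*=\max\Big\{\sup_Ru_R,\ \sup_\tau|Q_\tau|^{-1/r}\Big\|\sum_Ru_Rw_\tau(R)^{s/r}1_R\Big\|_r\Big\}.$$

**Step 1: a uniform inequality.** We show that there is $K_0>0$ with
$$\sum_{R\subset P}u_R|R|\le K_0|P|\,\|u\|_*\qquad\text{for all }u\text{ and }P.\tag{11}$$
Let $\|u\|_*\le1$. Choose a nonzero $\psi\in C_c^\infty((-\frac12,\frac12)^n)$ with $0\le\psi\le1$, and use (9) with
$$\sigma(x,t)=\sum_Ru_R^{1/2}\,\psi\Big(\frac{x-c_R}{\ell(R)}\Big)1_{(\ell(R)/2,\ell(R)]}(t).$$
This kernel is regular. It has $a_R\le u_R1_R$ and $\int a_R=c\,u_R|R|$ for a fixed $c>0$.

If $s>2$, the definition of $\|u\|_*$ gives $\int\Pi_\tau^s\le|Q_\tau|$. If $s\le2$, then (6) and Young's inequality give
$$\Pi_\tau^s\le\Big(H_\tau^{2-s}\sum_Ru_Rw_\tau(R)^s1_R\Big)^{s/2}\le H_\tau^s+\sum_Ru_Rw_\tau(R)^s1_R.$$
In both cases $(T_s)$ holds by (7). So $S$ satisfies some weak-type bound. By (10), Lemma 4 applies, and it yields
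$$\|u\|_{\rm Car}:=\sup_P|P|^{-1}\sum_{R\subset P}u_R|R|<\infty.$$

If (11) failed, there would be sequences $u^{(j)}$ with $\|u^{(j)}\|_*\le1$ and $\|u^{(j)}\|_{\rm Car}\ge4^j$. Then $u=\sum_{j\ge1}2^{-j}u^{(j)}$ would have $\|u\|_*\le1$ and $\|u\|_{\rm Car}=\infty$, a contradiction.

**Step 2: duality.** Fix $P,N$, and give $\mathbb R^{\mathcal D_N(P)}$ the pairing $(u,v)=\sum u_Rv_R|R|$. Let $V$ consist of two kinds of vectors:

- the vectors $e_R/|R|$, where $e_R$ is a coordinate vector;
- the vectors $v_R=|Q_\tau|^{-1}\langle g\rangle_Rw_\tau(R)^{s/r}$, where $\tau$ is a test, $g\ge0$ is supported in $Q_\tau$, and $\int g^{r'}\le|Q_\tau|$. When $r=1$ we take only $g=1_{Q_\tau}$.

For $u\ge0$ supported in $\mathcal D_N(P)$, duality in $L^r$ gives $\|u\|_*=\sup_{v\in V}(u,v)$.

We claim that the convex hull of $V$ meets the open orthant
$$O=\{v:v_R>(2K_0|P|)^{-1}\text{ for all }R\}.$$
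Otherwise, separation gives $u\ne0$ with $\sup_V(u,v)\le\inf_O(u,v)$. This forces $u\ge0$ and $\|u\|_*\le(2K_0|P|)^{-1}\sum u_R|R|$, contradicting (11).

Multiply a convex combination lying in $O$ by $2K_0|P|$. We obtain finitely many $\tau_j$, $g_j$ and $\lambda_j,\mu_R\ge0$ with $\sum\lambda_j|Q_{\tau_j}|+\sum\mu_R|R|=2K_0|P|$ and
$$1\le\mu_R+\sum_j\lambda_j\langle g_j\rangle_Rw_{\tau_j}(R)^{s/r}\qquad\text{for }R\in\mathcal D_N(P).\tag{12}$$
For $s\le2$, this is $(C_s)$.

**Step 3: removing $g_j$ when $s>2$.** Let $F=\sum\lambda_jg_j^{r'}$, so that $\int F\le2K_0|P|$. By the inequalities of Young and Jensen, (12) implies
$$1\le\mu_R+\frac{\langle F\rangle_R}{8K_0}+C\sum_j\lambda_jw_{\tau_j}(R)^s.$$
Let $\mathcal J$ be the maximal cubes in $\mathcal D_N(P)$ with $\langle F\rangle_J>4K_0$. Their total measure is at most $|P|/2$. On $\mathcal D_N(P;\mathcal J)$ the middle term is at most $1/2$. So the coefficients $2\mu_R$ and $2C\lambda_j$ show that this family has cost $O(|P|)$. Lemma 5 gives $(C_s)$.

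### 3.3. Sharpness of the range without regularity

Related linear examples appear in [MMO]. Take $b_Q^i=1_Q$. This system satisfies every $(C_s)$, and any given $s$ is admissible for large $q_i$.

Choose disjoint dyadic unit cubes $U_N$, $N\ge1$. For each $N$, set $k_0=0$ and $k_{j+1}=k_j+\lceil2^{2(N-j)/s}\rceil$ for $0\le j<N$. Let $\Omega_j$ be the set of $x\in U_N$ for which the binary digits of $x_1$ in places $k_1,\dots,k_j$ after the point vanish. Then $|\Omega_j|=2^{-j}$. Use (9) with
$$\sigma(x,t)=1_{\Omega_N}(x)1_{(2^{-k_N},1]}(t)\quad\text{for }x\in U_N,$$
and $\sigma=0$ off these cubes.

Suppose $P\subset U_N$ has side $2^{-k}$ with $k_j\le k<k_{j+1}$. Then $A_P\lesssim2^{2(N-j)/s}$, and $A_P$ is supported on a set of measure at most $2^{j-N}|P|$. So (8) holds for $P$. It is trivial for smaller cubes, and follows by addition for cubes of side greater than $1$. Since $\Pi_Q\vec b_Q=A_Q^{1/2}$, (7) gives $(T_s)$.

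Now let $f_i=\sum_{0\le j<N}2^{j/p_i}1_{\Omega_j}$, so that $\prod\|f_i\|_{p_i}\approx N^{1/p}$. A cube $R$ that meets $\Omega_N$ and has side $2^{-k}$, with $k_j\le k<k_{j+1}$, lies in $\Omega_j$. Hence $\prod\langle f_i\rangle_R\ge2^{j/p}$, and
$$\|\Pi_{\mathbb R^n}\vec f\|_p\gtrsim\Big(\sum_{0\le j<N}4^{(N-j)(1/s-1/p)}\Big)^{1/2}.$$
This is not $O(N^{1/p})$ if $p>s$, or if $p=s>2$. By Lemma 2, $S$ is not of type $p$ in these cases. ∎

## 4. Proof of Theorem B

The implication $1\Rightarrow2$ follows by taking $\lambda_\tau=\delta^{-s}$ on $\mathcal F$ and $\mu_R=1$ on the unseen cubes. The implication $2\Rightarrow3$ is trivial. Since $(T_s)$ implies $(T_0)$, Theorem A gives $4\Rightarrow3$. It remains to prove $1\Rightarrow4$, $3\Rightarrow1$, and the final assertion.

### 4.1. Proof of $1\Rightarrow4$

Let $K,\delta$ be as in $(C_0)$. By $(T_0)$, Lemma 2 and (6), there is $\Lambda$ with $|\{\Pi_\tau>\Lambda\}|\le|Q_\tau|/(4K)$ for all $\tau$.

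Given $P,N$, take $\mathcal F$ as in (5), and let $\mathcal U$ be the family of unseen cubes. Then
$$A_{P,N}\le C_0\sum_{R\in\mathcal U}1_R+\delta^{-2}\sum_{\tau\in\mathcal F}\Pi_\tau^2.$$
Outside a set of measure at most $|P|/4$, we have $\Pi_\tau\le\Lambda1_{Q_\tau}$ for all $\tau\in\mathcal F$. Outside another such set, $\sum_{\mathcal U}1_R+\sum_{\mathcal F}1_{Q_\tau}\le4K$. Thus
$$|\{A_{P,N}>4K(C_0+\delta^{-2}\Lambda^2)\}|\le|P|/2.$$
Let $N\to\infty$ and apply Lemma 4.

### 4.2. Proof of $3\Rightarrow1$

We round the fractional cover (4) by random sampling. A union bound over all scales would lose a factor $\log N$. We avoid this loss because, along a typical chain of cubes, each test is large on only a few intervals of scales. The following elementary lemma is in the spirit of $\varepsilon$-nets [HW].

**Lemma 6.** *Consider a finite family of integer intervals, with nonnegative weights of total at most $W$. Suppose each point of $\mathcal Z\subset\mathbb Z$ lies in intervals of total weight at least $c>0$. Then $\mathcal Z$ is covered by at most $2W/c$ integer intervals, called blocks, each of which is contained in members of the family of total weight at least $c/2$.*

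*Proof.* Let $k$ be the least point of $\mathcal Z$ not yet covered. Take as the next block $[k,k']$, where $k'$ is the largest integer such that the members containing $[k,k']$ have weight at least $c/2$. The members containing $[k,k'+1]$ have weight less than $c/2$. So the members with right endpoint in $[k,k']$ have weight greater than $c/2$. The blocks are disjoint, so there are at most $2W/c$ of them. ∎

Assume $(C_s)$ with $s<q$. Fix $P,N$ and coefficients satisfying (3) and (4). All constants below are independent of $P$ and $N$.

**Step 1: very large and very small values.** Fix $s<s_1<q$. For $L\ge1$, let
$$\Omega_\tau=\{x\in Q_\tau:\max_iMb^i_\tau(x)>L\}.$$
By (2), $|\Omega_\tau|\lesssim|Q_\tau|/L$. Hölder's inequality and (6) with exponent $s_1$ give $\int_{\Omega_\tau}H_\tau^s\lesssim L^{s/s_1-1}|Q_\tau|$. We can therefore fix $L$ large and $\delta$ small so that
$$U_1=\sum_\tau\lambda_\tau\big(H_\tau^s1_{\Omega_\tau}+(2\delta)^s1_{Q_\tau}\big)\quad\text{satisfies}\quad\int U_1\le\frac{|P|}{40}.$$

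**Step 2: counting intervals of scales.** For $x\in P$, let $P=R_0\supset\dots\supset R_N$ be the cubes of $\mathcal D_N(P)$ containing $x$. Suppose $x\in Q_\tau\setminus\Omega_\tau$. A *run* of $\tau$ at $x$ is a maximal integer interval in $[0,N]$ on which $w_\tau(R_k)\ge\delta$, provided it contains some $k$ with $w_\tau(R_k)\ge2\delta$. At other points $x$, the test $\tau$ has no runs. Let $n_\tau(x)$ be the number of runs. We claim that
$$\int_Pn_\tau\le C_2|Q_\tau|.\tag{13}$$

For each run but the last, $w_\tau$ falls from at least $2\delta$ to below $\delta$ before the next run begins. These falls take place within $Q_\tau$, over disjoint ranges of scales. All the averages $\langle b_\tau^i\rangle_{R_k}$ have modulus at most $L$. So during each fall, the real or imaginary part of one of them changes by more than
$$2\rho:=\frac{\delta}{2mL^{m-1}}.$$
It therefore crosses one of the at most $2L/\rho$ intervals $[j\rho,(j+1)\rho]\subset[-L,L]$, $j\in\mathbb Z$.

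These real and imaginary parts are $2m$ dyadic martingales on the probability space $(Q_\tau,dx/|Q_\tau|)$, with $L^1$ norms at most $B$. By Doob's upcrossing inequality, for each martingale and each interval, the expected number of crossings in either direction is at most $2(B+L)/\rho$. This proves (13).

Put $W=10C_2K$ and
$$X=\Big\{x\in P:\ U_1(x)\le\tfrac14,\ \ \sum_\tau\lambda_\tau n_\tau(x)\le W\Big\}.$$
By Chebyshev's inequality, $|P\setminus X|\le|P|/5$.

**Step 3: blocks.** Fix $x\in X$, and give each run of $\tau$ at $x$ the weight $\lambda_\tau$. The total weight is at most $W$. Let $\mathcal Z=\{k:\mu_{R_k}<1/2\}$.

For $k\in\mathcal Z$, (4) gives $\sum\lambda_\tau w_\tau(R_k)^s>1/2$. The tests with $x\in\Omega_\tau$ or $w_\tau(R_k)<2\delta$ contribute at most $U_1(x)\le1/4$. Every other test has a run containing $k$, and satisfies $w_\tau(R_k)\le L^m$. So the runs containing $k$ have weight at least $c=L^{-ms}/4$.

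By Lemma 6, $\mathcal Z$ is covered by at most $2W/c$ blocks. Runs of the same test are disjoint. Hence, for each block, the tests that $\delta$-see all of its cubes $R_k$ have total $\lambda$-weight at least $c/2$.

**Step 4: sampling.** Fix $\omega>0$ with $(2W/c)e^{-\omega c/2}\le1/20$. Form $\mathcal F$ by including each $\tau$ independently with probability $1-e^{-\omega\lambda_\tau}\le\omega\lambda_\tau$. The expectation of $\sum_{\mathcal F}|Q_\tau|$ is at most $\omega K|P|$.

Let $\mathcal J$ be the maximal cubes among those $R\in\mathcal D_N(P)$ that have $\mu_R<1/2$ and are not $\delta$-seen by $\mathcal F$. By Step 3 and a union bound over the blocks, each $x\in X$ lies in $\bigcup\mathcal J$ with probability at most $1/20$. So the expectation of $\sum_{\mathcal J}|J|$ is at most $|P|/5+|P|/20=|P|/4$.

By Markov's inequality, with probability at least $1/4$ we have both
$$\sum_{J\in\mathcal J}|J|\le|P|/2\qquad\text{and}\qquad\sum_{\tau\in\mathcal F}|Q_\tau|\le4\omega K|P|.$$
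Fix such an outcome. Every unseen cube of $\mathcal D_N(P;\mathcal J)$ has $\mu_R\ge1/2$, and the measures of such cubes sum to at most $2K|P|$. Thus $\mathcal D_N(P;\mathcal J)$ costs at most $(4\omega+2)K|P|$. Lemma 5 gives $(C_0)$.

### 4.3. The critical exponent

Enumerate the dyadic cubes as $P_1,P_2,\dots$, and choose distinct cubes $Q_j\supset P_j$ with $|Q_j|\ge1$. Give $Q_j$ the test functions
$$b_j^i=(|Q_j|/|P_j|)^{1/q_i}1_{P_j}.$$
Then (2) holds with $B=1$. The single coefficient $\lambda_j=|P_j|/|Q_j|$ verifies $(C_q)$ on $P_j$, with $K=1$.

If $(C_0)$ held with constant $K$, then for $|P|<1/K$ the set $\mathcal F$ in (5) would be empty. The left side of (5) would equal $(N+1)|P|$, which is impossible for large $N$. ∎

## 5. Proof of Theorem C

We use the standard stopping argument from [Ch, Ho]. Suppose $u>1$, $\langle|g|^u\rangle_Q\le D^u$ and $|\langle g\rangle_Q|\ge c>0$. Let $E$ be the part of $Q$ outside the maximal subcubes $R$ with $|\langle g\rangle_R|<c/2$. Then $c|Q|\le\frac c2|Q|+\int_E|g|$, so Hölder's inequality gives
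$$|E|\ge\Big(\frac c{2D}\Big)^{u'}|Q|.\tag{14}$$

**(a)** Let $\mathcal J$ be the maximal cubes of $\mathcal D_N(P)$ disjoint from $E_P$. Their total measure is at most $(1-\eta)|P|$. The test on $P$ $\delta$-sees every cube of $\mathcal D_N(P;\mathcal J)$ outside the first $k_0$ generations. So this family costs at most $(1+k_0)|P|$, and Lemma 5 applies.

For the systems of [GHO], apply (14) to $g=\prod_ib_Q^i$ with $u=q$. Every $R\subset Q$ meeting $E$ has $|\langle g\rangle_R|\gtrsim1$. By (1), $w_Q(R)\gtrsim1$.

**(b)** Let $\beta^i$ be the rescaled restriction of $b_Q^i$. By precompactness, there is $k_0$, independent of $Q$, with
$$\|\beta^i-\mathbb E_{k_0}\beta^i\|_1\le\frac{c^2}{8m}.$$
For $k\ge k_0$ we have $|\mathbb E_k\beta^i-\beta^i|\le2M^d(\beta^i-\mathbb E_{k_0}\beta^i)$ almost everywhere, where $M^d$ is the dyadic maximal operator. By its weak $(1,1)$ bound, outside a set of measure at most $c/2$ we have $|\mathbb E_k\beta^i-\beta^i|\le c/2$ for all $i$ and all $k\ge k_0$. So (a) applies with $\eta=c/2$ and $\delta=(c/2)^m$.

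**(c)** If the product is not almost everywhere zero, then (b) gives $(C_0)$, and hence every $(C_s)$.

Suppose instead that the product vanishes almost everywhere on $[0,1)^n$, and let $s$ be admissible. By (6) and dominated convergence,
$$\rho_k:=\int_{[0,1)^n}\prod_i|\mathbb E_k\beta^i|^s\longrightarrow0.$$
Hence, uniformly in $P$ and $Q$,
$$\sum_{R\in\mathcal D_N(P)}w_Q(R)^s|R|\le|Q|\sup_{j\ge0}\sum_{k=j}^{j+N}\rho_k=o(N)|Q|.$$
If $(C_s)$ held, multiplying (4) by $|R|$ and summing would give $N+1\le K(1+o(N))$, which is false. So $(C_s)$ fails, and therefore $(C_0)$ fails too.

**(d)** Define the *$i$-children* of $Q$ to be the maximal cubes $R\subset Q$ with
$$|\langle b_Q^i\rangle_R|<\tfrac12\quad\text{or}\quad\langle|b_Q^i|^{q_i}\rangle_R>(B')^{q_i}.$$
Cubes with the second property occupy measure at most $(B/B')^{q_i}|Q|$. So by (14), for large $B'$ the $i$-children have total measure at most $(1-\eta)|Q|$, with a fixed $\eta>0$. Let $\mathcal S_i(Q)$ consist of $Q$ and all its iterated $i$-children. The measures of its members sum to at most $|Q|/\eta$.

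Fix $Q_0=P$, and consider the chains with $Q_i\in\mathcal S_i(Q_{i-1})$ for $i=1,\dots,m$. The sum of $|Q_m|$ over all these chains is at most $\eta^{-m}|P|$.

Given $R\in\mathcal D_N(P)$, choose $Q_i$ successively as the smallest member of $\mathcal S_i(Q_{i-1})$ containing $R$. No cube between $R$ and $Q_i$ satisfies a stopping condition for $b^i_{Q_i}$. Hence $|\langle b^i_{Q_i}\rangle_R|\ge1/2$ and $\langle|b^i_{Q_i}|^{q_i}\rangle_{Q_m}\le(B')^{q_i}$. So this chain gives a test in our system, and that test $2^{-m}$-sees $R$. The finitely many tests obtained in this way verify (5) with $K=\eta^{-m}$.

**(e)** Let $h(x)=1$ if the fractional part of $x_1$ is less than $3/4$, and $h(x)=-3$ otherwise. On dyadic cubes of side at least $1$, the function $h$ has mean $0$ and $1/h$ has mean $2/3$.

If $\ell(Q)\le1$, put $b_Q^1=b_Q^2=1_Q$. If $\ell(Q)\ge2$, bisect $Q$ in the first coordinate. Put $(b_Q^1,b_Q^2)=(h,1/h)$ on one half, $(1/h,h)$ on the other half, and $(0,0)$ outside $Q$. These functions have the stated size, means and product. Moreover, $w_Q(R)=0$ whenever $R\subsetneq Q$ and $\ell(R)\ge1$.

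Take the regular kernel (9) with $\sigma(x,t)=1_{t>1}$. Then $a_R=0$ for $\ell(R)\le1$. So only $R=Q$ can contribute to $\Pi_Q\vec b_Q$, and $\Pi_Q\vec b_Q\le1_Q$. Since (2) holds for all choices of $q_i$, (7) gives every $(T_s)$. But $A_P=\log\ell(P)$ on $P$ when $\ell(P)\ge1$. By (10), $S$ is of no type $p$. ∎

## References

- [CHO] L. Chaffee, J. Hart, L. Oliveira, *Weighted multilinear square function bounds*, arXiv:1306.0382.
- [Ch] M. Christ, *A T(b) theorem with remarks on analytic capacity and the Cauchy integral*, Colloq. Math. 60/61 (1990).
- [DJS] G. David, J.-L. Journé, S. Semmes, *Opérateurs de Calderón–Zygmund, fonctions para-accrétives et interpolation*, Rev. Mat. Iberoam. 1 (1985).
- [GHO] A. Grau de la Herrán, J. Hart, L. Oliveira, *Multilinear local Tb theorem for square functions*, Ann. Acad. Sci. Fenn. Math. 38 (2013), 697–720; arXiv:1210.0735.
- [HS] Y. Han, E. Sawyer, *Para-accretive functions, the weak boundedness property and the Tb theorem*, Rev. Mat. Iberoam. 6 (1990), 17–41.
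- [HO] J. Hart, L. Oliveira, *A note on a multilinear local Tb theorem for Calderón–Zygmund operators*, Ann. Acad. Sci. Fenn. Math. 43 (2018), 447–450.
- [HW] D. Haussler, E. Welzl, *ε-nets and simplex range queries*, Discrete Comput. Geom. 2 (1987).
- [Ho] S. Hofmann, *A local Tb theorem for square functions*, Proc. Sympos. Pure Math. 79 (2008), 175–185.
- [HN] T. Hytönen, F. Nazarov, *The local Tb theorem with rough test functions*, arXiv:1206.0907.
- [MM] H. Martikainen, M. Mourgoglou, *Boundedness of non-homogeneous square functions and $L^q$ type testing conditions with $q\in(1,2)$*, arXiv:1401.5457.
- [MMO] H. Martikainen, M. Mourgoglou, T. Orponen, *Square functions with general measures II*, arXiv:1305.6865.
- [MMV] H. Martikainen, M. Mourgoglou, E. Vuorinen, *A new approach to non-homogeneous local Tb theorems*, arXiv:1511.00528.
- [MV] H. Martikainen, E. Vuorinen, *Dyadic-probabilistic methods in bilinear analysis*, arXiv:1609.01706.
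- [MMP] A. Merlo, M. Mourgoglou, C. Puliatti, *Local Tb theorems with applications to the Neumann problem and caloric measure*, arXiv:2610.40135.
- [MT] M. Mirek, C. Thiele, *A local T(b) theorem for perfect multilinear Calderón–Zygmund operators*, arXiv:1506.01264.
- [W] M. Wilson, *The intrinsic square function*, Rev. Mat. Iberoam. 23 (2007).
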